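\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cc}{\curvearrowright}
\newcommand{\eps}{\varepsilon}
\newcommand{\past}{\operatorname{past}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\Ball}{\operatorname{Ball}}
\newcommand{\claim}[1]{\medskip\noindent{\bf Claim #1}.}

\begin{document}
\title{Markov chains with arbitrary state space and the Bernoulli orbit equivalence class of a free group}
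\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bowen proved that all properly ergodic countable-state Markov chains over a free group of finite rank are orbit-equivalent. Here the rank $r$ may be infinite and the state space may be arbitrary, provided that the singular parts of the transition probabilities have mass at most $1/(2r-1)$. This constant is optimal. The result is deduced from a necessary and sufficient condition for a measured equivalence relation to be stably orbit-equivalent to a Bernoulli shift over a free group. The condition can be tested on any given treeing. It holds for unimodular Galton--Watson trees and fails for some inverse limits of Bernoulli shifts.
\end{abstract}

\tableofcontents

\section{Introduction}

Two probability-measure-preserving (pmp) actions of countable groups are {\bf orbit-equivalent} (OE) if an isomorphism of the underlying spaces carries orbits onto orbits. They are {\bf stably orbit-equivalent} (SOE) if this can be done after restricting to sets of positive measure and normalizing. Both notions make sense for countable pmp equivalence relations.

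An infinite amenable group has only one essentially free ergodic action up to OE \cite{Dy59,OW80}. A non-abelian free group $\F$ has a continuum of them \cite{GP05}, but one of the classes is very large. Bowen showed that all non-trivial Bernoulli shifts over $\F$ are OE \cite{Bo11a}, and that their SOE class is the same for all finite ranks \cite{Bo11b}; see also \cite{MRV13}. In \cite{Bo17} he proved that, in finite rank, this class contains every properly ergodic Markov chain with countably many states. He also asked for a characterization of the relations that are SOE to a Bernoulli shift over $\F$.

For uncountable state spaces some hypothesis is needed, because every pmp action is a Markov chain with deterministic transitions. Our first result determines how much singularity can always be tolerated.

\begin{thm}\label{thm:markov}
Let $\F$ be a free group of rank $2\le r\le\infty$ with basis $S$. Consider a properly ergodic Markov chain over $\F$ with standard state space $(A,\pi)$ and transition kernels $P_s$ $(s\in S\cup S^{-1})$. Suppose that for every $s$ and $\pi$-a.e.\ $a$, the part of $P_s(a,\cdot)$ that is singular to $\pi$ has mass at most
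$$\frac1{2r-1}$$
(which means $0$ if $r=\infty$). Then the chain is essentially free and OE to a Bernoulli shift over $\F$. For every $r$, the statement fails if $1/(2r-1)$ is replaced by any larger number.
\end{thm}

\begin{remark}
{\bf Properly ergodic} means ergodic with no conull orbit. The singular parts vanish if $A$ is countable, so Theorem \ref{thm:markov} contains the main theorem of \cite{Bo17}. It also covers every properly ergodic chain with transition densities, with no entropy or integrability assumption.
\end{remark}

With no hypothesis on the kernels, the problem becomes Bowen's characterization question. To describe the answer, let $T$ be a treeing. Suppose the two ends of each edge exchange symbols in successive rounds, so that the whole exchange determines the edge. Ideally, the symbols arriving at a vertex in a given round are independent given everything it has sent or received so far, and the law of each depends only on the history of its own edge. We call $T$ {\bf quasi-causal} if, for some choice of symbols, what a vertex sees is absolutely continuous with respect to such an ideal process. The precise definition is in \S\ref{sec:qc}.

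\begin{thm}\label{thm:main}
Let $\cR$ be an ergodic non-hyperfinite pmp equivalence relation and let $T$ be any treeing of $\cR$. Then $\cR$ is SOE to a Bernoulli shift over a free group if and only if $T$ is quasi-causal. An essentially free ergodic action of a free group $\F$ of rank $2\le r\le\infty$ is OE to a Bernoulli shift over $\F$ if and only if its Cayley treeing is quasi-causal.
\end{thm}

A relation with no treeing is not SOE to a free action of a free group, so nothing is lost by assuming that $T$ exists. Here are three applications. The last two settle cases listed in \cite[\S1.1]{Bo17}.

\begin{cor}\label{cor:halves}
Let $\F$ have rank $2\le r\le\infty$, let $A$ be a standard Borel space and let $\mu$ be a properly ergodic shift-invariant measure on $A^\F$. Suppose that, for each edge of the Cayley tree, the joint law of the labels on its two sides is absolutely continuous with respect to the product of their laws. Then $\F\cc(A^\F,\mu)$ is essentially free and OE to a Bernoulli shift over $\F$.
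\end{cor}

\begin{cor}\label{cor:gw}
Consider a supercritical unimodular Galton--Watson tree with i.i.d.\ uniform vertex labels, conditioned to be infinite. Its re-rooting relation is SOE to a Bernoulli shift over $\F_2$.
\end{cor}

\begin{thm}\label{thm:limit}
Every non-abelian free group has an inverse limit of Bernoulli shifts with base $\{0,1\}$ that is not SOE to any Bernoulli shift over a free group.
\end{thm}

\subsection{Questions and comments}

\begin{enumerate}
\item In finite rank, the bound in Theorem \ref{thm:markov} is used only to show that the edges carrying a singular transition form finite clusters. Is it enough that these clusters be hyperfinite?

\item In finite rank, Corollary \ref{cor:halves} applies to every non-constant finitely dependent process with a countable alphabet. Indeed, the two sides of an edge become independent when finitely many labels are removed.

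\item Is every essentially free factor of a Bernoulli shift over $\F$ quasi-causal? This case of Bowen's question is not decided here. Theorem \ref{thm:limit} shows that weak containment in a Bernoulli shift is not sufficient.
\end{enumerate}

\subsection{Remarks on the proof}

For sufficiency we find an ergodic hyperfinite subforest $G\subset T$ and regard each of its components as one vertex with infinitely many ports, namely the remaining edges. An entropy estimate bounds the deviation from ideal behavior per port. We then re-enumerate the ports so that their behavior becomes exactly ideal. This exhibits the relation as coinduced from $\Z$. As in \cite{Bo17}, the last step rests on Dye's Theorem. For necessity we route the bits of a Bernoulli shift along the given treeing so that no vertex receives a bit twice.

Several ideas are borrowed. The subforest $G$ comes from a theorem of Tucker-Drob \cite{Tse22}. The entropy bookkeeping in Lemma \ref{lem:merge} and the conditional independence argument in Proposition \ref{prop:suff} are of the kind used for communication protocols \cite{BBCR13}. The passage from approximate to exact copies follows the scheme of \cite{Or70}, and Proposition \ref{prop:castle} uses Kuhn's decomposition of a randomized strategy into pure ones \cite{Ku53}. Tsirelson's enumeration of random countable sets by independent variables \cite{Ts06} is a non-interactive relative of \S\ref{sec:castles}.

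\section{Preliminaries}

\subsection{Notation}\label{sec:notation}

All sets and maps are Borel, and null sets are discarded without comment. The mass of a measure $\nu$ is $|\nu|$, and $\|\cdot\|$ is the total variation norm. Entropy, mutual information and relative entropy are denoted by $H$, $I$ and $\KL$. Logarithms are natural.

A {\bf forest} on a standard probability space $(X,\mu)$ is an acyclic graph $T$ contained in a countable pmp equivalence relation. It is a {\bf treeing} of the relation it generates, and is called ergodic or hyperfinite when that relation is. We view $T$ as a symmetric set of directed edges. An edge $y$ has an origin $o(y)$ and a reverse $\bar y$. Let $m_d$ be the measure on $d$-tuples of distinct edges with a common origin obtained by integrating counting measure against $\mu$. The measure $m=m_1$ is invariant under reversal, and $m(T)/2$ is the {\bf cost} of $T$. The {\bf Cayley treeing} of a free action of $\F=\langle S\rangle$ has edges $(x,s\cdot x)$ for $s\in S\cup S^{-1}$, and cost $|S|$.

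If $\cR$ is ergodic and $\theta>0$, then $\cR^\theta$ is the restriction of $\cR\times(\N\times\N)$ to any subset of $X\times\N$ of measure $\theta$, with normalized measure. We use the following known results.

\begin{itemize}
\item[(K1)] An ergodic forest with infinite components has cost at least $1$, with equality exactly when it is hyperfinite. Increasing unions of hyperfinite relations are hyperfinite \cite{KM04}. Almost every component of a hyperfinite forest has at most two ends \cite{Ad90}.
\item[(K2)] Ergodic hyperfinite pmp relations with infinite classes are all isomorphic, and each is generated by one transformation. In an ergodic measure-preserving relation, any two sets of the same finite measure are matched by a bijection whose graph lies in the relation \cite{Dy59,KM04}.
\item[(K3)] (Tucker-Drob.) Every ergodic locally countable pmp graph has an ergodic hyperfinite subgraph \cite{Tse22}.
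\item[(K4)] If two essentially free pmp actions of $\Z$ are OE, then so are the actions of $\Z*\Gamma$ coinduced from them, for any countable $\Gamma$ \cite{Bo11a}. Hence, by (K2), an action of $\Z*\Gamma$ coinduced from a free ergodic action of $\Z$ is OE to every non-trivial Bernoulli shift over $\Z*\Gamma$.
\end{itemize}

We write $\cR_r$ for the orbit relation of a non-trivial Bernoulli shift over $\F_r$.

\subsection{Markov chains}

We follow the conventions of \cite{Bo17}. The group $\F$ acts on $A^\F$ by $(g\cdot x)_f=x_{fg}$, the Cayley tree has edges $(g,sg)$, and $\past(s)$ is the set of reduced words ending in $s$. The two sides of the edge $(e,s)$ are $\past(s)$ and its complement.

Let $(A,\pi)$ be a standard probability space. For $s\in S$ let $J_s$ be a coupling of $\pi$ with itself and let $J_{s^{-1}}$ be its flip. Write $J_s(da,db)=\pi(da)P_s(a,db)$. The associated {\bf Markov chain} is the shift-invariant measure on $A^\F$ obtained as follows. Sample $x_e$ from $\pi$. Then, moving away from $e$, sample each $x_{sg}$ from $P_s(x_g,\cdot)$, conditionally independently of the earlier choices.

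\subsection{Quasi-causal forests}\label{sec:qc}

A {\bf transcript} is an element $\omega=(a_n,b_n)_{n\ge1}$ of $\Omega=(\N\times\N)^\N$. We say that $a_n$ is {\bf sent} and $b_n$ is {\bf received} in round $n$. Any countable set of symbols containing $0$ may replace $\N$. The first $n$ rounds form the {\bf history} $\omega[n]$. Exchanging sent and received symbols gives $\bar\omega$.

A {\bf forecast} $\alpha$ assigns to each history $h$ a probability measure $\alpha(\cdot|h)$ on the symbols. For $d$-tuples $h=(h^i)$ of histories and $b=(b^i)$ of symbols, put $\alpha(b|h)=\prod_i\alpha(b^i|h^i)$.

\begin{defn}
A finite measure $\lambda$ on $\Omega^d$ is {\bf causal} (for $\alpha$) if for every $n\ge1$,
\begin{equation}\label{eq:causal}
\lambda(h,a,b)=\lambda(h,a)\,\alpha(b|h).
\end{equation}
Here $(h,a,b)$ is the event that the first $n-1$ rounds are $h$, the symbols sent in round $n$ are $a$, and those received are $b$.
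\end{defn}

Causality is preserved by sums, limits in total variation, permutations of coordinates and marginals.

\begin{defn}
A {\bf code} on a forest $T$ is a sequence of maps $\sigma_n:T\to\N$ such that
$$\tau(y)=\big(\sigma_n(y),\sigma_n(\bar y)\big)_{n\ge1}$$
is an injective function of $y$. The code is {\bf quasi-causal} if there is a forecast such that, for every $d$, the image $\tau_*m_d$ on $\Omega^d$ is absolutely continuous with respect to a causal probability measure $\lambda_d$. A forest is quasi-causal if it has such a code.
\end{defn}

Subforests inherit this property. It suffices to check absolute continuity on each of countably many pieces of $m_d$.

\begin{remark}\label{rem:first}
The first round may be ignored. Indeed, let $\alpha(\cdot|\emptyset)$ have full support and let $\nu$ satisfy (\ref{eq:causal}) for $n\ge2$. Give each first round $(a,b)$ the weight $\nu(a)\alpha(b|\emptyset)$. Continue according to $\nu$ if $\nu(a,b)>0$, and in any causal way otherwise. This defines a causal $\lambda$ with $\nu\ll\lambda$.
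\end{remark}

\section{General results regarding quasi-causal forests}

\subsection{The defect}

Fix a forecast $\alpha$. The {\bf defect} of a finite measure $\nu$ on $\Omega^d$ is $D(\nu)=\sum_nD_n(\nu)$, where
$$D_n(\nu)=\sum_{h,a,b}\nu(h,a,b)\log\frac{\nu(h,a,b)}{\nu(h,a)\alpha(b|h)}\in[0,\infty]$$
and $h$ has length $n-1$. The defect of a random tuple is that of its law.

Let $\nu^{(N)}$ be the measure that agrees with $\nu$ on the first $N$ rounds, and afterwards sends by the conditional laws of $\nu$ (chosen arbitrarily where undefined) and receives by $\alpha$. Let $\gamma$ be the probability measure on $\Omega$ under which, given the history $h$, the next pair $(a,b)$ has probability $\alpha(a|\bar h)\alpha(b|h)$.

\begin{lem}\label{lem:defect}
\begin{enumerate}
\item[(a)] $D_n(\sum_i\nu_i)\le\sum_iD_n(\nu_i)$. Equality holds if the $\nu_i$ are carried by disjoint events depending on the first $n-1$ rounds.
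\item[(b)] If $\nu_i$ are the marginals of $\nu$ on disjoint sets of coordinates, then $\sum_iD_n(\nu_i)\le D_n(\nu)$.
\item[(c)] If $\nu\le C\lambda$ with $\lambda$ a causal probability measure, then $D(\nu)\le|\nu|\log(C/|\nu|)$.
\item[(d)] $\|\nu-\nu^{(N)}\|^2\le2|\nu|\sum_{n>N}D_n(\nu)$.
\item[(e)] A random transcript $\omega$ satisfies $\KL(\omega\|\gamma)\le D(\omega)+D(\bar\omega)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is the log-sum inequality. For (b), relative entropy with respect to a product measure is superadditive, and removing conditioning decreases it by convexity. For (c), normalize $\nu$. The chain rule writes $\KL(\nu\|\lambda)$ as $D(\nu)$ plus non-negative terms coming from the sent symbols. The chain rule also gives $\KL(\nu\|\nu^{(N)})=\sum_{n>N}D_n(\nu)$, so (d) is Pinsker's inequality. In the chain rule for $\KL(\omega\|\gamma)$, the term for $b_n$ is $D_n(\omega)$, and the term for $a_n$ is at most $D_n(\bar\omega)$ by convexity.
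\end{proof}

The next lemma controls the effect of contracting an edge.

\begin{lem}\label{lem:merge}
Let $A,B$ be random tuples of transcripts with finite defect, in which each round takes finitely many values. Suppose that $\omega$ is a coordinate of $A$, that $\bar\omega$ is a coordinate of $B$, and that $A,B$ are functions of $\omega$. Let $C$ be the concatenation of $A$ and $B$ with these two coordinates deleted. Then
$$D(C)\le D(A)+D(B)-\KL(\omega\|\gamma).$$
\end{lem}

\begin{proof}
Fix $N$. Let $A_n^+$ be the symbols sent by $A$ in round $n$. Let $\ell(A)$ be the expected sum of $-\log\alpha(\text{received symbol}\,|\,\text{history})$ over the coordinates of $A$ and the rounds $n\le N$. By the chain rule,
$$\sum_{n\le N}D_n(A)=\ell(A)-H(A[N])+\sum_{n\le N}H(A_n^+|A[n-1]),$$
and similarly for $B$. The symbols received by $\omega$ and $\bar\omega$ are among those sent by $B$ and $A$. So the same computation, with extra conditioning, gives
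$$\sum_{n\le N}D_n(C)\le\ell(C)-H(A[N],B[N])+\sum_{n\le N}H(A_n^+,B_n^+|A[n-1],B[n-1]).$$
Now $\ell(A)+\ell(B)-\ell(C)=H(\omega[N])+\KL(\omega[N]\|\gamma)$. Subtracting,
$$\sum_{n\le N}\big(D_n(C)-D_n(A)-D_n(B)\big)\le I(A[N];B[N]\,|\,\omega[N])-\KL(\omega[N]\|\gamma).$$
It remains to show that the mutual information tends to $0$.

Write $\omega=(a_n,b_n)_n$, $P=A[N]$, $Q=B[N]$, and let $I_n$ denote mutual information conditioned on $\omega[n-1]$. Since $\omega$ determines $P$ and $Q$,
$$I(P;Q\,|\,\omega[N])=\sum_{n>N}\Big(I_n(a_n,b_n;P)+I_n(a_n,b_n;Q)-I_n(a_n,b_n;P,Q)\Big).$$
The subtracted term is at least $I_n(a_n;P)+I_n(b_n;Q|a_n)$. So the $n$-th summand is at most
$$I_n(b_n;P|a_n)+I_n(a_n;Q)\le D_n(A)+D_n(B).$$
These bounds form the tail of a convergent series.
\end{proof}

\subsection{Tame subforests}

Fix a forest $T$ with a quasi-causal code.

\begin{defn}
A subforest $U\subset T$ is {\bf tame} if it has bounded degree, each $\sigma_n$ takes finitely many values on $U$, and for each $d$ the image under $\tau$ of the restriction of $m_d$ to $U^d$ is at most a finite causal measure.
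\end{defn}

\begin{lem}\label{lem:tame}
Let $U_0\subset V\subset T$ be subforests with $U_0$ tame and $m(V)<\infty$. Then $V$ is an increasing union of tame subforests containing $U_0$.
\end{lem}

\begin{proof}
Let $X_k$ be the set of vertices of $V$-degree at most $k$ at which $d\tau_*m_d/d\lambda_d\le k$ on every tuple of $V$-edges. These sets increase to $X$. Add to $U_0$ the edges $y\in V$ with both ends in $X_k$ such that $\sigma_n(y),\sigma_n(\bar y)\le C_{n,k}$ for all $n$. The result is tame, because a tuple of its edges either lies in $U_0$ or has its origin in $X_k$. If the constants $C_{n,k}$ grow fast enough, these forests increase to $V$.
\end{proof}

\begin{lem}\label{lem:atom}
If $T$ is not hyperfinite, then there are a tame subforest $U$ and a $U$-invariant set of positive measure on which $U$ is ergodic and has infinite components.
\end{lem}

\begin{proof}
By (K1) and Lemma \ref{lem:tame}, some tame $U$ is not hyperfinite. Apply (K1) to its ergodic components. We obtain $\eta>0$ and an invariant set $Z$ of positive measure such that the average degree on every non-null invariant subset of $Z$ is at least $2+2\eta$. It suffices to find an atom of the invariant sigma-algebra in $Z$.

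Suppose there is none. Split $Z$ into $N$ invariant sets of measure $q=\mu(Z)/N$. Since $\tau$ is injective, one of them, say $Q$, has an edge set $U_Q$ with $\gamma(\tau(U_Q))\le1/N$. The measure $\nu=\tau_*(m|_{U_Q})$ is invariant under $\omega\mapsto\bar\omega$. So Lemma \ref{lem:defect}(e) gives
$$D(\nu)\ge\tfrac12|\nu|\log N\ge(1+\eta)q\log N.$$
Let $q_d$ be the measure of the set of vertices of degree $d$ in $Q$, and order the edges at each vertex. By tameness and Lemma \ref{lem:defect}(a)--(c),
$$D(\nu)\le\sum_dq_d\log(C/q_d)\le q(\log N+C'),$$
where $C,C'$ do not depend on $N$. This is a contradiction for large $N$.
\end{proof}

\subsection{Alternating codes}\label{sec:alt}

Give each edge a sign, so that $y$ and $\bar y$ have opposite signs. A code is {\bf alternating} if $\sigma_1$ is the sign, negative edges send $0$ in all even rounds, and positive edges send $0$ in all odd rounds after the first.

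A quasi-causal code can be made alternating. Insert the signs as a first round, and split each old round into two, with the positive edges speaking first. For fixed signs, the image of $\lambda_d$ satisfies (\ref{eq:causal}) for $n\ge2$, where the forecast is the old one or the point mass at $0$, according to whose turn it is. So Remark \ref{rem:first} applies.

Fix an alternating code and disjoint subforests $Y_1,Y_2,\ldots$ of finite positive measure. The {\bf kind} of $y\in Y_k$ is the pair $(k,\text{sign of }y)$. Let $\tau'(y)$ be $\tau(y)$ with its first round replaced by $(\text{kind},0)$. The {\bf true forecast} $\beta(\cdot|h)$ is the conditional law under $m$ of the next received symbol, given that $\tau'(y)$ begins with $h$. It is the point mass at $0$ if $h$ is empty or has measure zero.

Because the code is alternating, $\tau'_*m$ is $\beta$-causal on each kind. Also, on each kind,
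$$M_N(y)=\prod_{n=2}^N\frac{\alpha(\sigma_n(\bar y)\,|\,\tau(y)[n-1])}{\beta(\sigma_n(\bar y)\,|\,\tau'(y)[n-1])}$$
is a non-negative supermartingale. Hence
\begin{equation}\label{eq:ratio}
\sup_NM_N(y)<\infty\quad\text{for a.e.\ }y.
\end{equation}

\section{General constructions of codes}

\subsection{Broadcasting labels}

\begin{lem}\label{lem:halves}
Under the hypotheses of Corollary \ref{cor:halves}, the action is essentially free and its Cayley treeing is quasi-causal.
\end{lem}

\begin{proof}
Suppose that $g\ne e$ fixes a set of positive measure. After conjugating, $g$ is cyclically reduced. Let $s$ be its last letter. A fixed point satisfies $x_{fg^n}=x_f$ for all $f$ and $n$. For large $n$ we have $fg^n\in\past(s)$ and $fg^{-n}\notin\past(s)$. So the fixed set is the graph of a partial bijection between labelings of the two sides of $(e,s)$. A product measure restricted to such a graph is purely atomic. Thus $\mu$ has an atom, contradicting proper ergodicity.

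Embed $A$ in $\{0,1\}^\N$. Give the $k$-th generator and its inverse weight $k$, and let $\|g\|$ be the total weight of the reduced word $g$. Balls for this norm are finite. For $y=(x,s\cdot x)$ let $\sigma_1(y)=s$. For $n\ge2$ let $\sigma_n(y)$ list the first $n-1-\|g\|$ digits of $x_g$ for every $g\notin\past(s)$ with $\|g\|<n-1$. This is a code, and the symbols received by $y$ are functions of $x|_{\past(s)}$. For $n\ge2$ let $\alpha$ be the conditional law of the next received symbol, given $s$ and the symbols received earlier.

Fix distinct $s_1,\ldots,s_d\in S\cup S^{-1}$. Let $\xi_i=x|_{\past(s_i)}$ and let $\xi_0$ be the rest of $x$. Splitting off one $\xi_i$ at a time shows that $\mu$ is absolutely continuous with respect to the product of the laws of $\xi_0,\ldots,\xi_d$. The symbols sent along these $d$ edges in round $n$ are functions of $\xi_0$ and of the symbols received along them before round $n$. So the product law satisfies (\ref{eq:causal}) for $n\ge2$. Apply Remark \ref{rem:first}.
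\end{proof}

\subsection{Forests inside a Bernoulli shift}

\begin{prop}\label{prop:nec}
Every forest $T$ contained in the orbit relation of $\F_2\cc\{0,1\}^{\F_2}$, with the uniform product measure, is quasi-causal.
\end{prop}

\begin{proof}
Let $\rho$ be the word metric on each orbit. Balls and lengths of edges refer to $\rho$. The {\bf bit} of a point $z$ is $z_e$, so the bit of $h\cdot x$ is $x_h$.

\claim{1} There are subforests $\emptyset=T_0\subset T_1\subset\cdots$ with union $T$ and integers $L_0\le L_1\le\cdots$ with the following properties. The edges of $T_k$ have length at most $k$. Two points of one $T_k$-component at distance at most $2k+1$ are joined by a $T_k$-path with at most $L_k$ edges.

\begin{proof}
Let $B_k$ be the set of $v$ for which some point of $\Ball(v,2k+1)$ lies at finite $T$-distance greater than $L_k$ from $v$. Choose $L_k$ so that $B_k$ has measure less than $2^{-k}$. Let $T_k$ consist of the edges of length at most $k$ with neither end in $\bigcup_{j\ge k}B_j$.
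\end{proof}

Let $W(z,n,k)$ be the set of vertices on simple $T_k$-paths that have at most $L_k$ edges and have both endpoints in $\Ball(z,n)$. This set increases with $n$ and $k$, and lies between $\Ball(z,n)$ and $\Ball(z,n+kL_k)$.

We use two facts about a point $u$ on the $\rho$-geodesic from $v$ to $w$. First, any $T_k$-path from $v$ to $w$ has a vertex $u'$ with $\rho(u,u')\le k$. Second, if $v,w\in\Ball(z,n)$ and $u$ is at distance at least $j$ from both, then $u\in\Ball(z,n-j)$.

\claim{2} For $k'\le k$, the intersection of $W(z,n,k)$ with any $T_{k'}$-component is connected or empty.

\begin{proof}
Intersections of subtrees are subtrees, so we may take $k'=k$. Let $v,w\in\Ball(z,n)$ lie in one $T_k$-component. The points $u'$, for $u$ at distance at least $k$ from both $v$ and $w$, lie in $\Ball(z,n)$. Together with $v$ and $w$ they form a chain with steps at most $2k+1$. By Claim 1, consecutive points are joined inside $W(z,n,k)$.
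\end{proof}

Let $k(n)\to\infty$ satisfy $k(0)=0$ and $k(n)-k(n-1)\in\{0,1\}$. Its rate of growth is chosen below. Put $W_n(z)=W(z,n,k(n))$. Fix $n\ge1$ and let $k=k(n-1)$. A {\bf piece} is a component of the restriction of $T_k$ to $W_n(z)\setminus W_{n-1}(z)$.

Pieces have $\rho$-diameter less than $2(c+k+1)$, where $c=(k+1)L_{k+1}$. Otherwise the two facts would give a vertex $u'$ of the piece in $\Ball(z,n-1)$. So the size of a piece is at most a constant $Q_k$. By Claim 2, at most one $T_k$-edge joins a given piece to $W_{n-1}(z)$.

Step $n$ of the transmission consists of $Q_k$ rounds. For every $z$ and every piece, the bit of $z$ enters the piece through the joining edge and spreads through it, one edge per round. If there is no joining edge, the bit spreads from the least point of the piece in a fixed Borel linear order. The following hold.

\begin{itemize}
\item[(i)] A vertex receives the bit of $z$ at most once. If it does, it has not sent that bit in the same or an earlier round.
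\item[(ii)] Every edge is crossed by the bits of all but finitely many points of its orbit.
\end{itemize}

For (i), a vertex can receive the bit only in the step in which it enters $W_n(z)$. For (ii), take $z$ far from the edge and consider the first $n$ for which both ends lie in $W_n(z)$. The edge belongs to $T_{k(n-1)}$, so it lies in a piece or is a joining edge.

The {\bf schedule} of $y=(x,g\cdot x)$ lists, for each round and direction, the $h\in\F_2$ such that the bit of $h\cdot x$ crosses $y$. In step $n$ it is empty unless $y\in T_k$. In that case it is determined by $n$, $g$ and the pattern $\Pi_k(x)$ that $T_k$, $T_{k+1}$ and the linear order form in a ball around $x$, whose radius depends only on $k$.

The pattern takes finitely many values. Choose $R_k$ and a function $\widetilde\Pi_k$ of the bits in $\Ball(x,R_k)$ that equals $\Pi_k$ outside a set of measure $2^{-k}$. Now require that $n\ge R_{k(n)}+k(n)$ whenever $k(n)\ge1$. Let $\sigma_1(y)$ record
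\begin{itemize}
\item the element $g$ and the least $k$ with $y\in T_k$,
\item the pairs $(h,x_h)$ for the bits that never cross $y$,
\item the pairs $(k,\Pi_k(x))$ for which $\Pi_k(x)\ne\widetilde\Pi_k(x)$.
\end{itemize}
This list is finite by (ii) and Borel--Cantelli. The later rounds are those of steps $1,2,\ldots$, and in each of them $y$ sends the scheduled pairs $(h,x_h)$. The transcript determines $g$ and every $x_h$, so this is a code.

If $y\in T_k$ and $k=k(n-1)$, then no bit from $\Ball(x,R_k)$ crosses $y$ in step $n$ or later. All these bits are therefore already in the history of $y$. So the history determines $\Pi_k(x)$, and hence the schedule for step $n$. Let $\alpha$ forecast independent fair bits at the scheduled positions.

Fix the first round of $d$ edges at a vertex $x$. Starting from this fixed first round, run the following process for an arbitrary $x\in\{0,1\}^{\F_2}$. In each round, compute the schedules from the histories and read the scheduled bits from $x$, those to be sent first. Continue as long as the schedules are defined and the bits to be received occupy distinct unread positions. From the first failure on, send $0$ and receive independent samples from $\alpha$.

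Unread bits are independent and fair, so this process satisfies (\ref{eq:causal}) for $n\ge2$. By (i), it produces the true transcripts whenever $x$ has $d$ edges with the given first round. There are countably many first rounds, so Remark \ref{rem:first} completes the proof.
\end{proof}

\section{General constructions of castles}\label{sec:castles}

This section involves only hyperfinite relations. Its purpose is to turn bounded defect into exact causality.

\subsection{Port systems}

\begin{defn}
A {\bf port system} consists of a non-atomic standard finite measure space $(Y,m)$, an ergodic measure-preserving hyperfinite relation $\cH$ on $Y$, a forecast, and an injection $Y\to\Omega$ under which $m$ is causal. In the first round, the sent symbol takes finitely many values and the received symbol is $0$. We identify $Y$ with its image in $\Omega$.
\end{defn}

A {\bf tower} of height $d$ is a set of $d$-tuples of $\cH$-equivalent points in which no point occurs twice. Its {\bf law} is the measure on $\Omega^d$ obtained by giving a set of tuples the measure of its set of first coordinates. A {\bf castle} is a countable family of towers with disjoint supports. Its defects $D_n$ and $D$ are the sums of those of the laws of its towers.

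A {\bf pattern} over a castle $\cS$ is a family of disjoint ordered subsets of $\{1,\ldots,d\}$, called {\bf blocks}, each labeled by a tower of $\cS$ of the matching height. A tuple {\bf follows} the pattern if its restriction to each block belongs to the labeling tower. A castle $\cK$ is {\bf built from} $\cS$ if they have the same support and, for each tower of $\cK$, all its tuples follow one pattern whose blocks cover every coordinate. In that case $D_n(\cS)\le D_n(\cK)$, by Lemma \ref{lem:defect}(a,b).

\begin{defn}
A port system is {\bf regular} if the following holds for every finite castle $\cS$ with support $Y$ and every $\eps>0$. There are castles $\cK_0,\cK_1,\ldots$, each built from the previous one, such that
\begin{itemize}
\item $\cK_0$ is obtained from $\cS$ by deleting tuples that cover measure less than $\eps$,
\item any two $\cH$-equivalent points of their common support lie in one tuple of some $\cK_i$,
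\item $\sup_iD(\cK_i)<\infty$.
\end{itemize}
\end{defn}

Since $D_n(\cK_i)$ increases with $i$, the last condition implies
\begin{equation}\label{eq:tail}
\lim_{N\to\infty}\ \sup_i\sum_{n>N}D_n(\cK_i)=0.
\end{equation}
In checking regularity, one may first split each tower of $\cS$ into finitely many towers.

A {\bf plan} is a finite family $\lambda=(\lambda_t)$ of finite measures on spaces $\Omega^{d_t}$. Its {\bf shape} is $(d_t)$, and its {\bf marginal} is the sum of the one-coordinate marginals of all the $\lambda_t$. The distance between plans of one shape is $\sum_td_t\|\lambda_t-\lambda'_t\|$. The {\bf mass} of the coordinates with a given property is their number, integrated against $\sum_t\lambda_t$.

A plan is {\bf exact} if each $\lambda_t$ is causal and the marginal is $m$. A finite castle is exact if the laws of its towers form an exact plan. Splitting the towers according to the first round preserves exactness.

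\begin{lem}\label{lem:induce}
The tuples of an exact castle $\cT$ in a regular port system form a regular port system.
\end{lem}

\begin{proof}
Identify a tuple with its first coordinate, and restrict $m$ and $\cH$. A tuple sends and receives the lists of symbols of its coordinates, except that in round $1$ it also sends the name of its tower and receives $0$. Use the product forecast. Exactness says that the resulting measure is causal.

A castle in the new system, once split according to the first round, is a castle $\cS$ in the old system that is built from $\cT$. The castles $\cK_i$ supplied for $\cS$ are, after reordering coordinates, castles in the new system with the same defects.
\end{proof}

\subsection{Exact castles}

For the rest of this section, fix a regular port system with forecast $\alpha$ and normalize $m(Y)=1$. The first lemma corrects a marginal without destroying causality.

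\begin{lem}\label{lem:correct}
Let $\lambda$ be a plan of causal measures whose marginal $p$ is a probability measure with $\|p-m\|\le\delta$, where $0<\delta<1$. Then $\lambda$ can be coupled with an exact plan of the same shape so that the changed coordinates have mass at most $2\sqrt\delta$.
\end{lem}

\begin{proof}
Put $\eta=\sqrt\delta$ and sample from $\lambda$ round by round. Each coordinate is {\bf killed} in round $1$ with probability $\eta$, independently of everything else. Otherwise it is killed in the first round in which its history $h$ and sent symbol $a$ satisfy $(1-\eta)p(h,a)>m(h,a)$. Let $u(h,a)$ be the mass of the coordinates that begin with $(h,a)$ and survive that round. It equals $0$ or $(1-\eta)p(h,a)$, and $u(h,a)\le m(h,a)$.

Leave a coordinate unchanged until it is killed. From that round on, when its new history is $h$, let it send $a$ with probability proportional to $m(h,a)-u(h,a)$, and receive a fresh sample from $\alpha(\cdot|h)$. Given the old and new pasts and all sent symbols, the new received symbols are independent with the forecast laws. So the new measures are causal.

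Suppose inductively that each new history $h$ of length $n-1$ has mass $m(h)$. The survivors of round $n$ contribute $u(h,a)$ to $(h,a)$. The other coordinates have mass $\sum_a(m(h,a)-u(h,a))$, so they contribute $m(h,a)-u(h,a)$. Since $m$ is causal, the induction continues. So the new marginal is $m$.

Finally, let $E\subset\Omega$ be the event that the killing inequality holds in some round. Then $m(E)\le(1-\eta)p(E)$, so $p(E)\le\delta/\eta$. The killed mass is at most $\eta+\delta/\eta$.
\end{proof}

Let $\cS$ be a finite castle with support $Y$. A {\bf marking} of a plan $\lambda$ by $\cS$ is a decomposition $\lambda_t=\sum_\kappa\lambda_{t,\kappa}$, indexed by patterns $\kappa$, with the following property. For each tower $s$ of $\cS$, the marginals of the $\lambda_{t,\kappa}$ on all the blocks labeled $s$ add up to at most the law of $s$. The measures $\lambda_{t,\kappa}$ need not be causal.

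\begin{lem}\label{lem:sort}
For every $\eps>0$ there is an exact plan with a marking by $\cS$ whose blocks cover mass at least $1-\eps$.
\end{lem}

\begin{proof}
Let $\delta>0$ be small. By regularity, after deleting tuples that cover measure less than $\delta$, the laws $\nu_s$ of the towers of $\cS$ have finite defect. By Lemma \ref{lem:defect}(d), there is $N$ such that the plan $(\nu_s^{(N)})$ is within $\delta$ of $(\nu_s)$.

Construct a random $M$-tuple as follows. Its first $N$ rounds are those of $M$ independent samples from $m$. As a function of these rounds, form disjoint blocks covering as many coordinates as possible, using at most $M\nu_s(w)$ blocks with label $s$ and joint history $w$. The marginal of $(\nu_s)$ is at most $m$ and has mass at least $1-\delta$. So, by the law of large numbers, the expected fraction covered is at least $1-2\delta$ for large $M$. Now continue the blocks and the remaining coordinates independently, the blocks by $\nu_s^{(N)}$ and the others by $m$.

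Let $\lambda$ be $1/M$ times the law of this tuple. It is causal. The total law $\nu'_s$ of the blocks labeled $s$ is at most $\nu_s^{(N)}$. Retain each such block with probability $d(\nu'_s\wedge\nu_s)/d\nu'_s$. This gives a marking that covers mass at least $1-3\delta$. Both $m$ and the marginal of $\lambda$ dominate the marginal of the retained blocks, so they are within $6\delta$ of each other.

Apply Lemma \ref{lem:correct} and erase every block in which a coordinate was changed. The blocks still cover mass at least $1-3\delta-2d\sqrt{6\delta}$, where $d$ is the largest height in $\cS$.
\end{proof}

\begin{lem}\label{lem:realize}
Let $\lambda$ be an exact plan marked by $\cS$, let $N_0\ge1$ and let $\delta>0$. There is an exact castle $\cT$ of the same shape as $\lambda$, with each tower partitioned as $t=\bigsqcup_\kappa t_\kappa$, such that
\begin{enumerate}
\item the tuples of $t_\kappa$ follow $\kappa$,
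\item on the first $N_0$ rounds, the law of $t_\kappa$ is within $\delta$ of $\lambda_{t,\kappa}$.
\end{enumerate}
\end{lem}

\begin{proof}
We first prove an approximate version.

\claim{1} There is a castle of the same shape that satisfies (1) and (2) and whose law is within $\delta$ of some exact plan.

\begin{proof}
Apply regularity to $\cS$ and a small $\eps$. By (\ref{eq:tail}), choose $N\ge N_0$ with $\sum_{n>N}D_n(\cK_i)<\eps$ for all $i$. Then take $i$ large. We write $o(1)$ for quantities that tend to $0$ with $\eps$ under these choices, while $\cS$ and the marked plan stay fixed. The {\bf name} of a point or tuple means its first $N$ rounds.

Let $K$ be a tuple of $\cK_i$, with $|K|$ entries. For each $t$, $\kappa$ and name $w$, request $\lfloor|K|\lambda_{t,\kappa}(w)\rfloor$ tuples for $t_\kappa$ with name $w$. Fill the blocks of the requests with distinct $\cS$-tuples from $K$ that have the right tower and name, as far as the supply lasts. Then fill the other coordinates with unused points of $K$ that have the right name, again as far as possible. Discard incomplete requests. Make all choices depend only on the tower and the name of $K$. This defines a castle $\cT$ satisfying (1).

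By the definition of a marking, the demand for tuples of a tower $s$ with name $u$ is at most $|K|$ times the measure of those tuples. Since $\lambda$ has marginal $m$, the total demand for points with name $u$, inside and outside blocks, is at most $|K|m(u)$. As $i\to\infty$ we have $|K|\to\infty$. By ergodicity and the reverse martingale theorem, the supplies divided by $|K|$ converge to the corresponding frequencies in the support of $\cK_0$. Hence the unfilled demand and the rounding losses, integrated over $K$, are $o(1)$. So on the first $N$ rounds, the law of $t_\kappa$ is within $o(1)$ of $\lambda_{t,\kappa}$. This gives (2).

The castle $\cT$ arises from $\cK_i$ by splitting towers according to names, selecting disjoint sets of coordinates, and merging towers. By Lemma \ref{lem:defect}(a,b), $\sum_{n>N}D_n(\cT)<\eps$. Let $\nu_t$ be the law of $t$. Let $\lambda'_t$ agree with $\lambda_t$ on the first $N$ rounds and continue by the rules of $\nu_t^{(N)}$. Then $\lambda'_t$ is causal, and it is within $o(1)$ of $\nu_t$ by Lemma \ref{lem:defect}(d). The support of $\cT$ has measure $1-o(1)$, so the marginal of $\lambda'$ is a probability measure within $o(1)$ of $m$. Lemma \ref{lem:correct} proves the claim.
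\end{proof}

Suppose that a castle $\cT$ has law $\nu$ within $\delta_1$ of an exact plan $\lambda'$. Add the uncovered points to $\cT$ as a tower of height one. Mark $\lambda'$ by this castle: give $\lambda'_t\wedge\nu_t$ the pattern with a single block labeled $t$, and give the rest of $\lambda'_t$ the empty pattern. For any $\delta_2>0$, Claim 1 with a sufficiently small tolerance yields a castle $\cT'$ of the shape of $\cT$ whose law is within $\delta_2$ of an exact plan. By (1) and (2), corresponding towers of $\cT$ and $\cT'$ have symmetric difference of measure at most $2\delta_1$.

Start with Claim 1 and iterate, with $\sum_j\delta_j$ as small as we please. The towers converge in measure to the towers of a castle, and their laws converge in total variation. So the limit is exact. Assign the empty pattern to each tuple that was not in the corresponding initial tower. Then (1) and (2) hold.
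\end{proof}

\begin{prop}\label{prop:castle}
Let $\cS$ be a finite castle with support $Y$, let $N_0\ge1$ and let $\eps>0$. There are an exact castle $\cT$ and functions $f_1,\ldots,f_{N_0}$ such that, for all $y$ outside a set of measure $\eps$:
\begin{itemize}
\item the $\cS$-tuple of $y$ is contained in the $\cT$-tuple of $y$,
\item for $n\le N_0$, the symbols sent by this $\cT$-tuple in round $n$ are obtained by applying $f_n$ to its tower and its first $n-1$ rounds.
\end{itemize}
\end{prop}

\begin{proof}
Lemma \ref{lem:sort} gives an exact plan, consisting of one measure $\lambda$, whose blocks cover nearly all the mass. Choose a finite set $\mathcal J$ of joint histories and a finite set $\mathcal A$ of lists of symbols which, with high probability, contain all the histories and sent lists of the first $N_0$ rounds.

We can sample from $\lambda$ by drawing in advance, independently for each $h\in\mathcal J$, the list that will be sent if $h$ occurs. Let $t$ record these lists, with each list outside $\mathcal A$ replaced by a blank. Then $t$ takes finitely many values and the process is causal given $t$. So $\lambda=\sum_t\lambda_t$ defines an exact plan, and it inherits the marking. With high probability, the symbols sent in each round $n\le N_0$ are given by a fixed function of $t$ and the history. Apply Lemma \ref{lem:realize} with $\delta$ small.
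\end{proof}

\section{From quasi-causal to Bernoulli}

The goal of this section is the following.

\begin{prop}\label{prop:suff}
Let $T$ be a quasi-causal treeing of an ergodic pmp relation $\cR$ on $(X,\mu)$. Suppose its cost is $1+\theta(r-1)$, where $0<\theta<\infty$ and $r\in\{2,3,\ldots,\infty\}$. Then $\cR^\theta\cong\cR_r$.
\end{prop}

Fix an alternating quasi-causal code. By (K1), $T$ is not hyperfinite. Lemma \ref{lem:atom} and (K3) give a set $X_*$ of positive measure and a tame forest $G_*\subset T$ on $X_*$ that is ergodic and hyperfinite. Join each $x\notin X_*$ to one $T$-neighbor that is closer to $X_*$, and add these edges to $G_*$. The resulting forest $G$ is ergodic and hyperfinite on $X$. Two points of $X_*$ are joined in $G$ only if they are joined in $G_*$.

By (K1), $m(G)=2$. So we can partition $T\setminus G$ into subforests $Y_k$ $(1\le k<r)$ of measure $2\theta$. Call their edges {\bf ports}. Two ports are $\cH$-equivalent if their origins lie in one $G$-component. Define kinds, $\tau'$ and $\beta$ as in \S\ref{sec:alt}.

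\begin{lem}\label{lem:regular}
Each finite union $Y=Y_1\cup\cdots\cup Y_k$, with transcripts $\tau'$ and forecast $\beta$, is a regular port system.
\end{lem}

\begin{proof}
Only regularity needs proof. Let $\cS$ and $\eps$ be given. Split the towers so that each coordinate of each tower has a constant kind.

By Lemma \ref{lem:tame}, $G\cup Y$ is an increasing union of tame forests $U\supset G_*$. Let $X_U$ be the set of points joined to $X_*$ in $G\cap U$. Two points of $X_U$ in one $G$-component are joined in $G\cap U$. For large $U$ and $L$, we may delete tuples covering measure less than $\eps/2$ so that the ports of each remaining tuple lie in $U$, satisfy $\sup_NM_N\le L$ (see (\ref{eq:ratio})), and have origins in $X_U$ at mutual $G$-distance at most $L$.

Write $G\cap U$ as an increasing union of forests $F_i$ with finite components. Root each $F_i$-component in $X_U$ at its least point in a Borel linear order. After passing to a subsequence, the set of roots of $F_i$ and the set $(G\cap U)\setminus F_i$ both have measure at most $2^{-i}$. After dropping initial terms and deleting measure less than $\eps/2$ more, the origins of each remaining tuple lie in one $F_1$-component. Let $\cK_0$ consist of the remaining tuples.

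Color the edges of $U$ properly with finitely many colors. The {\bf label} of $v\in X_U$ records
\begin{itemize}
\item the colors present at $v$, and the number of $i$ for which $v$ is a root of $F_i$,
\item for each edge of $G\cap U$ at $v$, its color and the first $i$ for which it lies in $F_i$,
\item for each port of $\cK_0$ at $v$, its color, tower and position, and the sequence of colors leading to the first port of its tuple.
\end{itemize}
The label has finite entropy, since its unbounded entries have exponential tails.

The {\bf type} $t$ of an $F_i$-component in $X_U$ is the list of its labels in depth-first order from the root, following the order of the colors. It determines the colored tree, the tuples of $\cK_0$ in it, and the roots and types of the $F_{i-1}$-components in it. Let $\cK_i$ have one tower for each type containing ports of $\cK_0$, whose tuples list those ports in order. Then $\cK_i$ is built from $\cK_{i-1}$, and these castles exhaust $\cH$ on their support.

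It remains to bound the defects. We first use $\tau$ and $\alpha$. Fix $i$. Let $|t|$ be the number of vertices of type $t$, and let $q_t$ be the measure of the roots of the components of type $t$. Thus $\sum_tq_t|t|\le1$.

Choose a random component of type $t$. By tameness and Lemma \ref{lem:defect}(c), the tuple of $U$-edges at any given vertex of it has defect at most $\log(C/q_t)$, where $C\ge1$ depends only on $U$. For each of the $|t|-1$ internal edges $f$, directed away from the root, let $Z_{t,f}\subset\Omega$ be the set of its possible transcripts. The transcript of $f$ determines the component, and its relative entropy with respect to $\gamma$ is at least $-\log\gamma(Z_{t,f})$. Contract the internal edges one at a time by Lemma \ref{lem:merge}, and then discard coordinates by Lemma \ref{lem:defect}(b). This gives
\begin{align*}
D(\cK_i)&\le\sum_tq_t\Big(|t|\log\frac C{q_t}+\sum_f\log\gamma(Z_{t,f})\Big)\\
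&\le\log C+\sum_tq_t\log\frac1{q_t}+\sum_{t,f}q_t\log\frac{\gamma(Z_{t,f})}{q_t}.
\end{align*}
The sets $Z_{t,f}$ are disjoint and $\log x\le x$, so the last sum is at most $1$.

For the middle sum, let $p(l)$ be the measure of the vertices with label $l$. Let $w_t$ be the product of $p(l)/2$ over the labels $l$ in the list $t$. Then $\sum_tw_t\le1$, and
$$\sum_tq_t\log\frac1{q_t}\le\sum_tw_t+\sum_tq_t\log\frac1{w_t}\le1+\sum_lp(l)\log\frac2{p(l)}.$$
This is finite and does not depend on $i$.

Finally, the first round is constant on each tower, both for $\tau$ and for $\tau'$. So passing to $\tau'$ and $\beta$ increases $\sum_{n\le N}D_n(\cK_i)$ by at most the integral of $\log M_N$ over the support, which is at most $m(Y)\log L$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:suff}]
Let $Y^{(i)}$ be the union of the $Y_k$ with $k\le i$. Write $\cH$ as an increasing union of finite relations $\cH_i$. We construct exact castles $\cT_i$ on $Y^{(i)}$, starting from the empty castle $\cT_0$.

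Given $\cT_{i-1}$, add $Y^{(i)}\setminus Y^{(i-1)}$ as a tower of height one. The result is exact, so its tuples form a regular port system by Lemmas \ref{lem:regular} and \ref{lem:induce}. By hyperfiniteness, this system has a finite castle whose tuples contain the restricted $\cH_i$-classes, up to arbitrarily small measure. Apply Proposition \ref{prop:castle} to it and split the towers according to the first round. We obtain an exact castle $\cT_i$, built from $\cT_{i-1}$ and the new ports, in which each coordinate of each tower has a constant kind. Moreover, for $y\in Y^{(i)}$ outside a set of measure $2^{-i}$:
\begin{itemize}
\item[(a)] the $\cT_i$-tuple of $y$ contains all points of $Y^{(i)}$ that are $\cH_i$-equivalent to $y$,
\item[(b)] for $n\le i$, the symbols this tuple sends in round $n$ are a fixed function of its tower and its first $n-1$ rounds.
\end{itemize}
Almost every port satisfies (a) and (b) for all large $i$.

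The {\bf address} $w(y)$ of a port is the sequence of its towers and positions in the castles $\cT_i$. A move between two positions of a tower preserves measure and changes addresses by a fixed injective rule. These moves generate $\cH$. So they descend to an ergodic measure-preserving hyperfinite relation on the space of addresses, and $w$ maps classes bijectively onto classes. The address determines the kind, and each kind has measure $\theta$.

Let $X_0$ be the set of ports of kind $(1,+)$ and let $W_0=w(X_0)$, both with normalized measure. Apply (K2) in the space of addresses and lift. We obtain a transformation $a$ of $X_0$ that generates $\cH|_{X_0}$, and for each kind $j$ a bijection $\phi_j$ from $X_0$ to the ports of kind $j$, with graph in $\cH$. All of these maps descend to addresses.

For $j=(k,\pm)$ put $\bar j=(k,\mp)$, and define $s_j:X_0\to X_0$ by
$$\phi_{\bar j}(s_jx)=\overline{\phi_j(x)}.$$
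Then $s_{\bar j}=s_j^{-1}$. Contracting the $G$-components in a $T$-component gives a tree. Its vertices correspond to $a$-orbits and its edges correspond to the moves $s_j$. Hence $a$ and the $s_{(k,+)}$ define a free action of $\F_r$ on $X_0$, whose orbit relation is isomorphic to $\cR^\theta$. By (K4), it suffices to show that this action is coinduced from the free ergodic action $\langle a\rangle\cc W_0$.

Index the ports $\phi_j(a^lx)$ by the pairs $(j,l)$. For $1\le n\le\infty$, let $L_n(x)$ consist of $w(x)$ and the first $n$ rounds of the transcripts of all these ports.

\claim{1} Let $n\ge2$. There are functions $f_{n,j}$ with $\sigma_n(\phi_jx)=f_{n,j}(L_{n-1}(x))$. Given $L_{n-1}$, the symbols received in round $n$ by the ports $(j,l)$ are independent, with the laws forecast by $\beta$.

\begin{proof}
Consider the sigma-algebra generated by the tower and position of $x$ in $\cT_i$ and the first $n-1$ rounds of its tuple. The address $w(x)$ determines the indices $(j,l)$ of the members of this tuple. So by (a), these sigma-algebras increase to the one generated by $L_{n-1}$. The first assertion now follows from (b). For the ports in the $\cT_{i_0}$-tuple of $x$, the second holds conditionally on each of these sigma-algebras with $i\ge i_0$, because $\cT_i$ is exact. Let $i\to\infty$ and then $i_0\to\infty$.
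\end{proof}

Let $\F_r\cc Z$ be the coinduced action. It has an $a$-equivariant map $\widehat w:Z\to W_0$ such that the variables $\widehat w(gz)$, with one $g$ from each coset $\langle a\rangle g$, are independent and generate the sigma-algebra. Define transcripts for the ports $(j,l)$ of $z\in Z$ recursively. The first round is $(j,0)$. Let $\widehat L_{n-1}(z)$ consist of $\widehat w(z)$ and the first $n-1$ rounds. In round $n\ge2$, port $(j,l)$
$$\text{sends }f_{n,j}\big(\widehat L_{n-1}(a^lz)\big)\quad\text{and receives}\quad f_{n,\bar j}\big(\widehat L_{n-1}(s_ja^lz)\big).$$

\claim{2} $\widehat L_n$ has the same law as $L_n$.

\begin{proof}
This is clear for $n=1$. Assume it for $n-1$. In both systems, the symbols sent in round $n$ are the same function of the earlier data.

Let $\xi_{j,l}$ be the family of the $\widehat w(gs_ja^lz)$, where $g$ runs over the reduced words that do not end in $s_j^{-1}$. These families and $\widehat w(z)$ are jointly independent. By the recursion, each symbol received at $(j,l)$ is a function of $\xi_{j,l}$ and the earlier history of that port. So each round conditions the families separately. It follows that they are independent given $\widehat L_{n-1}$, and that the conditional law of $\xi_{j,l}$ depends only on the history of port $(j,l)$.

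Thus, given $\widehat L_{n-1}$, the symbols received in round $n$ are independent, and each has its conditional law given the history of its own port. That history and that symbol are both functions of $\widehat L_{n-1}(s_ja^lz)$. By the induction hypothesis their joint law is the same as in $X_0$, so the conditional law is $\beta$. Claim 1 completes the induction.
\end{proof}

Since $\tau'$ is injective, $L_\infty(x)$ determines $x$. So there is a measure-preserving map $\Phi:Z\to X_0$ with $L_\infty\circ\Phi=\widehat L_\infty$. It commutes with $a$. After the first round, the transcripts of port $(j,0)$ of $z$ and port $(\bar j,0)$ of $s_jz$ are reverses of each other. By injectivity of $\tau'$, it follows that $\phi_{\bar j}(\Phi s_jz)=\overline{\phi_j(\Phi z)}$, so $\Phi$ commutes with $s_j$. Finally $\widehat w(gz)=w(g\Phi z)$ for all $g$, so $\Phi$ is injective. Hence $\Phi$ is an isomorphism of actions.
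\end{proof}

\section{Proofs of the main theorems}

\subsection{The characterization}

\begin{lem}\label{lem:all}
If $\cR$ is ergodic and SOE to $\cR_r$ for some $2\le r\le\infty$, then every forest contained in $\cR$ is quasi-causal.
\end{lem}

\begin{proof}
By Lemma \ref{lem:halves} and Proposition \ref{prop:suff}, $\cR_\infty^\theta\cong\cR_\infty$ for all $\theta>0$. The restriction of a Bernoulli shift to a subgroup is Bernoulli. So $\cR_r$ is an ergodic subrelation of $\cR_\infty$. Therefore $\cR\cong\cR_r^\theta$ is a subrelation of $\cR_\infty^\theta\cong\cR_\infty$. Since $\F_\infty<\F_2$, the relation $\cR_\infty$ is in turn a subrelation of the orbit relation of $\F_2\cc\{0,1\}^{\F_2}$. Apply Proposition \ref{prop:nec}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Necessity is Lemma \ref{lem:all}. Conversely, the cost of $T$ exceeds $1$ by (K1), so Proposition \ref{prop:suff} applies, with $r=2$ if the cost is finite and $r=\infty$ otherwise. For the Cayley treeing of an action of $\F_r$ it applies with $\theta=1$, and gives an orbit equivalence.
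\end{proof}

Corollary \ref{cor:halves} follows from Theorem \ref{thm:main} and Lemma \ref{lem:halves}.

\begin{proof}[Proof of Corollary \ref{cor:gw}]
Given the degree of the root, which has finite mean, the subtrees behind its neighbors are independent labeled Galton--Watson trees \cite[Example 1.1]{AL07}. Moving the root to a neighbor defines a treeing of finite cost. On the set of infinite trees it is ergodic \cite[Chapter 17]{LP16}, and it is not hyperfinite because the trees have infinitely many ends.

Remove an edge $y$ and consider the side containing $o(y)$, rooted there. Let $\sigma_n(y)$ be the isomorphism class of its part at depth less than $n$, with each label at depth $j$ cut to $n-j$ binary digits. By K\"onig's lemma this is a code. Given $d$ edges at the root, the symbols they send in round $n$ are functions of the symbols they received earlier and of the part of the tree that is not behind them. The $d$ subtrees are independent of that part and of each other. So the code is quasi-causal, as in Lemma \ref{lem:halves}. Restrict to the infinite trees and apply Proposition \ref{prop:suff} with $r=2$.
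\end{proof}

\subsection{Markov chains}

\begin{proof}[Proof of Theorem \ref{thm:markov}]
For $s\in S$ let $N_s\subset A\times A$ be a $(\pi\times\pi)$-null set carrying the singular part of $J_s$, and let $N_{s^{-1}}$ be its flip. Call the edge $(g,sg)$ {\bf singular} if $(x_g,x_{sg})\in N_s$. For a.e.\ $a$, the singular part of $P_s(a,\cdot)$ is its restriction to the section of $N_s$ at $a$.

Remove finitely many edges from the Cayley tree, and restrict the law of $x$ to the event that none of them is singular. By the Markov property, this restriction is absolutely continuous with respect to the product of the laws of $x$ on the remaining components. The density is the product of the densities of the $J_s$ along the removed edges. If $r=\infty$ there are no singular edges, so Corollary \ref{cor:halves} applies.

Let $r<\infty$. Reveal $x$ one sphere at a time. Each new edge is singular with conditional probability at most $1/(2r-1)$, independently of the other new edges. So the clusters of singular edges are dominated by those of critical percolation on the $2r$-regular tree, and they are finite.

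Since $\F$ is torsion-free, we can choose a leader in each finite non-empty subset of $\F$, equivariantly under right translation. Let $K_g$ be the cluster of $g$. Let $x'_g$ record $K_gg^{-1}$ and, if $g$ is the leader of $K_g$, also the labels $(x_{hg})_{h\in K_gg^{-1}}$. The map $x\mapsto x'$ is equivariant and injective. We check that the law of $x'$ satisfies the hypothesis of Corollary \ref{cor:halves} at an edge $(e,s)$.

If this edge is not singular, then $x'$ on each side is a function of $x$ on that side. Suppose it is singular, and fix its cluster $K$. By symmetry, we may assume that the leader is not in $\past(s)$. The set $\past(s)\setminus K$ is a finite union of half-trees, attached to $K$ by non-singular edges. Then $x'|_{\past(s)}$ is a function of $x$ on these half-trees, while the rest of $x'$ is a function of $x$ off them. In each of these countably many cases, the joint law of the two sides is absolutely continuous with respect to a product measure. So the whole joint law is absolutely continuous with respect to the product of its marginals. This proves the first assertion.

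For optimality, let $1/(2r-1)<p<1$, let $\pi$ be Lebesgue measure on $[0,1]$, and put
$$P_s(a,\cdot)=p\,\delta_a+(1-p)\pi.$$
This chain assigns independent uniform labels to the clusters of Bernoulli$(p)$ bond percolation. It is mixing and non-atomic, so it is properly ergodic. It is essentially free because $x_e=x_{g^n}$ with probability $p^{|g^n|}$, where $|\cdot|$ is word length.

The percolation is supercritical, already for some finite set of generators. So the edges with equal labels form a non-hyperfinite forest, by (K1). If the chain were SOE to a Bernoulli shift over $\F$, Lemmas \ref{lem:all} and \ref{lem:atom} would make $x_e$ constant on a set of positive measure, which is impossible. (This step also follows from the solid ergodicity of Bernoulli shifts \cite{CI10}.)
\end{proof}

\subsection{An inverse limit}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Let $k$ be a large absolute constant, and let $g_1,\ldots,g_k\in\F$ freely generate a subgroup. Define an equivariant endomorphism of $(\Z/2)^\F$ by $(\Lambda x)_f=\sum_ix_{g_if}$. It is onto because $(\Z/2)[\F]$ has no zero divisors, so it preserves Haar measure. Let $X$ be the inverse limit of the sequences $(x^n)_{n\ge0}$ with $x^n=\Lambda x^{n+1}$. This action is free and ergodic. The bits $u_n=x^n_e$ satisfy
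$$u_n=\sum_iu_{n+1}\circ g_i,$$
and the functions $(-1)^{u_n}$ are distinct characters, so they are orthonormal.

Suppose $X$ is SOE to a Bernoulli shift over a free group. By Lemma \ref{lem:all}, the forest with positive edges $y_i=(x,g_ix)$ is quasi-causal. Take an alternating code and define $\tau'$ and $\beta$ as in \S\ref{sec:alt}, with one subforest for each $g_i$. Let $\nu$ be the law of the $2k$ transcripts $\tau'$ at a random $x$.

Let $\lambda$ have the same first round as $\nu$, and afterwards send as $\lambda_{2k}$ does and receive by $\beta$. By (\ref{eq:ratio}), the densities of $\nu$ with respect to $\lambda$ on the first $N$ rounds are $\nu$-a.s.\ bounded in $N$. Hence $\nu\ll\lambda$. Multiply $\lambda$ by the $N$-th density to get a probability measure $\lambda^N$. It satisfies (\ref{eq:causal}) for $\beta$ in all rounds after $N$, and $d\nu/d\lambda^N\to1$ $\nu$-a.s.

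Attach an independent uniform clock to each unoriented edge. For $t=N+\vartheta$ with $0\le\vartheta<1$, put $n(y)=N+1$ if the clock of $y$ is less than $\vartheta$, and $n(y)=N$ otherwise. Let $\tau_t(y)=\tau'(y)[n(y)]$, and let $V_t$ be the tuple of these histories at $x$. For any bit $u:X\to\Z/2$, the entropy $H(u|V_t)$ is continuous in $t$ and tends to $0$.

\claim{1} As $t\to\infty$, uniformly in $u$,
$$\sum_iH\big(u\circ g_i\,\big|\,\tau_t(y_i)\big)\le H(u,u\circ g_1,\ldots,u\circ g_k\,|\,V_t)+o(1).$$

\begin{proof}
Assign to both $y_i$ and $\bar y_i$ the bit $u(g_ix)$. Write $Q(y)$ for the bit of $y$, and $Q$ for the tuple of the bits of the edges at $x$. Let $q_n^c(y)$ be the conditional probability that $Q(y)=c$ given $\tau'(y)[n]$. Fix $N'>N+1$. Let $R^c(y)$ be the product of $q_n^c(y)/q_{n-1}^c(y)$ over the rounds $n(y)<n\le N'$ in which it is the turn of $\bar y$ to speak. Undefined factors are set to $1$. Put $R(y)=R^{Q(y)}(y)$ and $q_n(y)=q_n^{Q(y)}(y)$. Then
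$$R(y)R(\bar y)=q_{N'}(y)/q_{n(y)}(y).$$
Bayes' rule gives $\E[1/R(\bar y)]\le1$, and $\E[1/q_{n(y)}(y)]\le2$. So $\E\sqrt{R(y)}\le\sqrt2$.

Under $\lambda^N$, the factors of each round are conditionally independent with mean at most $1$. Hence the sum
$$\sum_{c}\mathbb P(Q=c\,|\,V_t)\prod_{o(y)=x}R^{c_y}(y)$$
has $\lambda^N$-expectation at most $1$. Let $\Xi$ be its term $c=Q$. The event $d\nu/d\lambda^N\le1+\eps$ has probability tending to $1$, and on it we use $\log\Xi\le\Xi-1$. Off this event we use that $\log^+\Xi$ is bounded in $L^2$, by the previous paragraph. It follows that $\E\log\Xi\le o(1)$, uniformly in $u$ and $N'$. Since $m$ is invariant under reversal,
$$\E\log\Xi=-H(Q|V_t)+\sum_i\Big(H\big(Q(y_i)\,|\,\tau_t(y_i)\big)-H\big(Q(y_i)\,|\,\tau_{N'}(y_i)\big)\Big).$$
Let $N'\to\infty$.
\end{proof}

\claim{2} Put $h_0=\frac14\log2$. There is $t_0$ such that, for all $t\ge t_0$ and all $u$, if $H(u|V_t)=h_0$ then $v=\sum_iu\circ g_i$ satisfies $H(v|V_t)>h_0$.

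\begin{proof}
Let $b=|\E[(-1)^u|V_t]|$ and $b_i=|\E[(-1)^{u\circ g_i}|\tau_t(y_i)]|$. Under the product of the conditional laws of the $u\circ g_i$ given $\tau_t(y_i)$, each value of $v$ has probability at most $(1+\prod_ib_i)/2$. By Gibbs' inequality,
$$\sum_iH\big(u\circ g_i\,\big|\,\tau_t(y_i)\big)\ge\log2-\E\prod_ib_i+H(u\circ g_1,\ldots,u\circ g_k\,|\,V_t,v).$$
With Claim 1 this gives $h_0+H(v|V_t)\ge\log2-\E\prod_ib_i-o(1)$. So it suffices to show that $\E\prod_ib_i\le1/4$.

Since $H(u|V_t)=h_0$, there is an absolute constant $c>0$ such that $E=\{b\le1-c\}$ has measure at least $1/8$. The action on $X$ together with the clocks is an inverse limit of Bernoulli shifts. So the operator $\frac1k\sum_ig_i$ has norm at most $2/\sqrt k$ on functions of mean zero \cite{AO76}. Hence at least $k/16$ of the points $g_ix$ lie in $E$, except with probability at most $1024/k$.

The tuple $V_t$ at $g_ix$ determines $\tau_t(y_i)$, so $\E[1-b\circ g_i\,|\,\tau_t(y_i)]\le1-b_i$. Therefore, for $0<c'<1$, the probability that $g_ix\in E$ and $b_i>1-c'$ is at most $c'/c$. By Markov's inequality,
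$$\E\prod_ib_i\le\frac{1024}k+\frac{32c'}c+(1-c')^{k/32}.$$
Choose $c'$ small and then $k$ large.
\end{proof}

Enlarge $t_0$ so that $H(u_0|V_t)<h_0$ for all $t\ge t_0$. Suppose that $u_n$ has this property. By Claim 2, the continuous function $H(u_{n+1}|V_t)$ never equals $h_0$ on $[t_0,\infty)$. It tends to $0$, so $u_{n+1}$ has the property too. Thus $H(u_n|V_{t_0})<h_0$ for all $n$. But $V_{t_0}$ takes countably many values and the $(-1)^{u_n}$ are orthonormal, so $H(u_n|V_{t_0})\to\log2$. This is a contradiction.
\end{proof}

\end{document}
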